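\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{reductionrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\SFVSC}{\textsc{Subset FVS in Chordal}}
\newcommand{\SFVSS}{\textsc{Subset FVS in Split}}
\newcommand{\caveat}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{Smaller Kernels for Subset Feedback Vertex Set\\ in Chordal and Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $G$, a set $T$ of terminal vertices and an integer $k$, the \textsc{Subset Feedback Vertex Set (Subset-FVS)} problem asks whether at most $k$ vertices can meet every cycle that contains a terminal. Philip, Rajan, Saurabh and Tale [Algorithmica (2019)] found a kernel with $\Oh(k^2)$ vertices and edges for split graphs. They asked whether a kernel of this size exists for all chordal graphs, and whether the number of vertices can be lowered to $\Oh(k^{2-\epsilon})$ for split graphs. We answer both questions positively. We give (i) a kernel with $\Oh(k^2)$ vertices and edges for chordal graphs, which does not increase the parameter and whose exponent is optimal unless $\caveat$, and (ii) a kernel with $k^{5/3}(\log k)^{\Oh(1)}$ vertices for both split and chordal graphs. Both kernels are deterministic. The first outputs a subgraph of its input. The second builds a new graph, with a possibly larger parameter, and under the same assumption no kernel that outputs a subgraph can match it.
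\end{abstract}

\section{Introduction}

Many graph problems ask for at most $k$ vertices that meet every member of some family of obstructions. When each obstruction has three vertices, the problem is an \emph{implicit} form of \textsc{3-Hitting Set}. The classical reduction rules for \textsc{3-Hitting Set} leave $\Oh(k^2)$ elements and $\Oh(k^3)$ sets~\cite{AK}, and the exponent $3$ cannot be lowered unless $\caveat$~\cite{DvM}. Obstructions that come from a graph have more structure than an arbitrary set system, and this can lead to smaller kernels. For example, Fomin et al.~\cite{FLL} obtained kernels with a subquadratic number of vertices for \textsc{Cluster Vertex Deletion} and for \textsc{Feedback Vertex Set} in tournaments.

This paper is about \textsc{Subset Feedback Vertex Set (Subset-FVS)}, where the obstructions are the cycles through a given set of terminals. The problem is due to Even, Naor and Zosin~\cite{ENZ}. Cygan et al.~\cite{CPPW} and Kawarabayashi and Kobayashi~\cite{KK} proved that it is fixed-parameter tractable, and Hols and Kratsch~\cite{HK} gave a randomized kernel with $\Oh(k^9)$ vertices. It stays $\mathsf{NP}$-complete on split graphs~\cite{FHK}, and hence on chordal graphs. We consider the following version.

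\begin{center}
\fbox{\parbox{0.93\textwidth}{
\SFVSC \hfill \textbf{Parameter:} $k$\\
\textbf{Input:} A chordal graph $G$, a set $T\subseteq V(G)$ of terminals, and an integer $k$.\\
\textbf{Question:} Can we delete at most $k$ vertices so that no remaining terminal lies on a cycle?}}
\end{center}

\noindent
Its restriction to split graphs is \SFVSS. In a chordal graph only the triangles through terminals have to be hit, so both are implicit \textsc{3-Hitting Set} problems.

Philip, Rajan, Saurabh and Tale~\cite{PRST} showed that \SFVSS{} has a kernel with $\Oh(k^2)$ vertices and edges, of which at most $10k$ vertices are on the clique side. They also ruled out compressions to $\Oh(k^{2-\epsilon})$ bits unless $\caveat$, and solved \SFVSC{} in time $2^kn^{\Oh(1)}$. They left two questions about kernels. Does \SFVSC{} have a kernel of quadratic size? Can the independent side of a kernel for \SFVSS{} be bounded by $\Oh(k^{2-\epsilon})$? Bai and Xiao~\cite{BX} later improved the running time to $1.8192^kn^{\Oh(1)}$, but to our knowledge both questions have remained open. For chordal graphs the best bounds we know of are those inherited from \textsc{3-Hitting Set}.

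Very recently Sheng and Xiao~\cite{SX} gave kernels for $d$-\textsc{Hitting Set} with $\Oh(k\log^3k)$ elements (randomized) and $\Oh(k^{7/4}\log^{3/2}k)$ elements (deterministic). They encode the instance as a CNF formula with few variables and translate the formula back, allowing the parameter to grow. The result is a general set system and not an instance of \textsc{Subset-FVS} on a chordal graph, so it does not answer either question.

\medskip
\noindent\textbf{Our results and methods:} Our main result extends the quadratic bound from split graphs to all chordal graphs.

\begin{theorem}\label{thm:chordal}
There is a polynomial-time algorithm which either solves a given instance $(G;T;k)$ of \SFVSC{} or returns an equivalent instance $(G';T';k')$ such that
\begin{enumerate}
\item $G'$ is a chordal subgraph of $G$, $T'=T\cap V(G')$, and $1\le k'\le k$;
\item $G'$ has $\Oh(k'^2)$ vertices and $\Oh(k'^2)$ edges; and
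\item $G'$ has a set $Z$ of at most $39k'$ vertices such that $G'-Z$ is a forest.
\end{enumerate}
\end{theorem}

\noindent
The exponent is optimal, by the lower bound of~\cite{PRST} for split graphs. As in~\cite{PRST} and in Thomass\'e's kernel for \textsc{Feedback Vertex Set}~\cite{Tho}, we start from an approximate solution $X$ and use expansions to find vertices to pick and edges to delete. There are two new difficulties: a chordal graph can have many large overlapping cliques, and deleting an edge can destroy chordality. We handle both with one perfect elimination ordering. A pruning argument leaves only $\Oh(k)$ vertices that come later than one of their neighbours in $X$. These vertices and $X$ form the set $Z$, which takes the place of the clique side. The rest of the graph is then shown to be a forest, in which each vertex of $Z$ needs only $\Oh(k)$ neighbours.

Our second result answers the other question, for every $\epsilon<1/3$. The notation $\Ot$ hides factors that are polynomial in $\log k$.

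\begin{theorem}\label{thm:vertices}
There is a deterministic polynomial-time algorithm which turns an instance $(G;T;k)$ of \SFVSC{} into an equivalent instance $(G';T';k')$ of \SFVSS{} with $|V(G')|=\Ot(k^{5/3})$ and $k'=\Ot(k^{5/3})$. In particular, both problems have kernels with $\Ot(k^{5/3})$ vertices.
\end{theorem}

\noindent
The plan of passing through a CNF formula is that of Sheng and Xiao~\cite{SX}, but we need a different encoding. Our translation back to split graphs pays for each clause with three or more literals, while clauses with two literals cost nothing. So almost all of the triangles must be checked by clauses with two literals, and Theorem~\ref{thm:chordal} provides the sparsity that makes this possible. The kernel of Theorem~\ref{thm:vertices} may have a larger parameter than its input, and more than $\Oh(k^2)$ edges. We do not obtain the bounds of the two theorems in a single kernel.

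Finally, an argument from~\cite{SX} shows that Theorem~\ref{thm:vertices} cannot be proved by deleting vertices and edges alone.

\begin{theorem}\label{thm:lower}
Let $\epsilon>0$. Unless $\caveat$, neither \SFVSS{} nor \SFVSC{} has a kernel with $\Oh(k^{2-\epsilon})$ vertices which always either solves the instance or returns a subgraph $G'$ of $G$ with terminal set $T\cap V(G')$.
\end{theorem}

\noindent\textbf{Organization of the rest of the paper:} Section~\ref{sec:prelims} collects notation and the results that we cite. Theorems~\ref{thm:chordal}, \ref{thm:vertices} and~\ref{thm:lower} are proved in Sections~\ref{sec:chordal}, \ref{sec:vertices} and~\ref{sec:lower}, respectively. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$. For a vertex set $D$, the set $N(D)$ consists of the vertices outside $D$ that have a neighbour in $D$. The size of a largest independent set of $G$ is $\alpha(G)$. A graph is \emph{chordal} if it has no induced cycle on four or more vertices. It is \emph{split} if its vertices can be partitioned into a clique and an independent set; split graphs are chordal.

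A \emph{$T$-triangle} is a triangle that contains a terminal. A \emph{solution} is a vertex set, of any size, that meets every $T$-triangle. This name is justified by the next fact.

\begin{fact}[\cite{PRST}]\label{fac:triangles}
A set of vertices of a chordal graph meets every cycle through a terminal if and only if it meets every $T$-triangle.
\end{fact}

The following is immediate from the definition.

\begin{observation}\label{obs:clique}
If $S$ is a solution, $Q$ is a clique, and $Q\setminus S$ contains a terminal, then $|Q\setminus S|\le2$.
\end{observation}

\subsection{Chordal Graphs and Elimination Orderings}

Given a linear order $<$ on $V(G)$, we say that $u$ is \emph{earlier} than $v$, and $v$ is \emph{later} than $u$, if $u<v$. Let $N^+(v)$ be the set of later neighbours of $v$, and let $N^+[v]=N^+(v)\cup\{v\}$. The order is a \emph{perfect elimination ordering} if every set $N^+(v)$ is a clique. A graph is chordal if and only if it has such an ordering, and one can be found in polynomial time~\cite{Gol}.

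We fix a perfect elimination ordering of the input graph and use it throughout. Call an edge \emph{free} if its two ends have no common neighbour that is earlier than both. No set $N^+(w)$ contains both ends of a free edge. So \emph{the ordering remains a perfect elimination ordering when we delete a vertex or a free edge}. These are the only changes made to the graph in Section~\ref{sec:chordal}.

\begin{lemma}\label{lem:climb}
Let $G[D]$ be connected and let $r$ be the latest vertex of $D$. Then every $v\in D$ is joined to $r$ by a path in $G[D]$ whose vertices increase from $v$ to $r$.
\end{lemma}
\begin{proof}
Take a shortest path from $v$ to $r$ in $G[D]$. If it is not increasing then, as it ends at its latest vertex, some internal vertex is earlier than both its neighbours on the path. These two neighbours are adjacent, so the path is not shortest.
\end{proof}

\subsection{Kernelization}

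A \emph{kernel} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of the same problem whose size and parameter are bounded by a function of $k$. An algorithm that solves the instance can return a fixed YES or NO instance. A reduction rule is \emph{safe} if it preserves the answer. Deleted vertices are also removed from $T$. To \emph{pick} a set $H$ means to delete $H$ and decrease $k$ by $|H|$. This is safe if $H$ is contained in some minimum solution, or in every solution of size at most $k$.

\subsection{Dispersers and Circuits}

The results of this subsection are needed only in Section~\ref{sec:vertices}. The first is a weak form of the explicit disperser of Ta-Shma, Umans and Zuckerman, which has logarithmic seed length and logarithmic entropy loss.

\begin{fact}[\cite{TUZ}]\label{fac:disperser}
Let $K\le\nu$ be powers of two, with $\nu\ge4$. In time $\nu^{\Oh(1)}$ one can construct a bipartite graph with $\nu$ left vertices, left degree at most $d=(\log\nu)^{\Oh(1)}$, and $M\ge K/(\log\nu)^{\Oh(1)}$ right vertices, in which every set of $K$ left vertices has at least $M/2$ neighbours.
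\end{fact}

We use it through a standard consequence.

\begin{lemma}\label{lem:concentrator}
Given integers $1\le\mu\le\nu$, one can construct in time $\nu^{\Oh(1)}$ a bipartite graph with $\nu$ left vertices, left degree $(\log 4\nu)^{\Oh(1)}$, and at most $\mu(\log 4\nu)^{\Oh(1)}$ right vertices, in which every set of at most $\mu$ left vertices is saturated by some matching.
\end{lemma}
\begin{proof}
We may assume that $\nu\ge 4$ is a power of two. For each power of two $K\le\mu$, take the graph of Fact~\ref{fac:disperser} and make $\lceil4K/M\rceil$ copies of its right side, each joined to the left side as the original was. The number of copies is polylogarithmic in $\nu$. Since $M/2\le Kd$, they contain at most $4K+2Kd$ vertices. Take the union of these graphs over all $K$, with a common left side. A nonempty set $A$ of at most $\mu$ left vertices satisfies $K\le|A|<2K$ for one of our values of $K$, and so it has at least $2K>|A|$ neighbours. Now apply Hall's theorem.
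\end{proof}

\begin{fact}[\cite{PF}]\label{fac:circuit}
Fix a multitape Turing machine that halts within $t\ge N$ steps on inputs of length $N$. Given $N$ and $t$, one can construct in time $t^{\Oh(1)}$ a Boolean circuit with $\Oh(t\log t)$ gates of fan-in at most two that accepts the same inputs of length $N$.
\end{fact}

\section{Kernel Bounds for \SFVSC}\label{sec:chordal}

In this section we prove Theorem~\ref{thm:chordal}. The algorithm has six reduction rules. At each step it applies the first rule that is applicable, and afterwards it recomputes all the sets defined below. So when we discuss a rule we may assume that no earlier rule applies.

\begin{reductionrule}\label{rr:trivial}
Greedily compute a maximal family of vertex-disjoint $T$-triangles. If it has more than $k$ members, answer NO. Otherwise, if it is empty, answer YES.
\end{reductionrule}

\begin{reductionrule}\label{rr:useless}
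If a vertex or a free edge lies in no $T$-triangle, delete it.
\end{reductionrule}

\begin{reductionrule}\label{rr:flower}
If there are $k+1$ $T$-triangles that pairwise intersect exactly in a vertex $z$, pick $z$.
\end{reductionrule}

\begin{lemma}
Reduction Rules~\ref{rr:trivial}, \ref{rr:useless} and~\ref{rr:flower} are safe and can be applied in polynomial time.
\end{lemma}
\begin{proof}
A solution needs a separate vertex for each of a family of disjoint $T$-triangles, which justifies the first rule. The second rule keeps the graph chordal and does not change the set of $T$-triangles. In the third rule, a solution that avoids $z$ has more than $k$ vertices. We can test this rule by finding a maximum matching among the edges that form a $T$-triangle with $z$.
\end{proof}

From now on $k\ge1$. Let $X$ be the set of vertices of the triangles found by Reduction Rule~\ref{rr:trivial}. Then $X$ is a solution and $|X|\le3k$. Define
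\[
B=\Bigl(\bigcup_{x\in X}N^+(x)\Bigr)\setminus X,\qquad Z=X\cup B,\qquad R=V(G)\setminus Z .
\]
Thus a vertex of $R$ is earlier than each of its neighbours in $X$. Since $G-X$ has no $T$-triangle, we get

\begin{observation}\label{obs:two}
If $v\notin X$ has at least two later neighbours outside $X$, then neither $v$ nor any of these neighbours is a terminal.
\end{observation}

We first bound $|B|$, then show that $G[R]$ is a forest, and finally bound the number of edges between $Z$ and $R$.

\subsection*{Bounding the Size of $B$}

Let $Y_0$ be obtained from $B$ by removing every terminal of $B$ together with its later neighbours in $B$. For $x\in X$ the clique $N^+(x)\setminus X$ contains at most two terminals, and by Observation~\ref{obs:two} each of them has at most one later neighbour outside $X$. Hence $|B\setminus Y_0|\le4|X|$.

We say that $x\in X$ \emph{guards} $v\in Y_0$ if either
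\begin{itemize}
\item $x$ is a terminal adjacent to $v$, or
\item $x$ is a non-terminal and $\{x,v,t\}$ is a triangle for some terminal $t\notin X$.
\end{itemize}
\emph{Every $T$-triangle through a vertex $v\in Y_0$ contains a guard of $v$.} This is clear if the triangle contains a terminal of $X$. Otherwise it consists of the non-terminal $v$, a terminal outside $X$, and a non-terminal of $X$.

For a set $Y\subseteq Y_0$ let
\[
Y^\circ=\{v\in Y : |N^+(v)\cap Y|\ge3\}.
\]
A clique contains at most three vertices of $Y\setminus Y^\circ$, since the earliest of four would belong to $Y^\circ$. For $x\in X$ let
\[
P(x)=\begin{cases}
N^+(x)\cap Y & \text{if } x\in T,\\
\{v\in Y^\circ\cup(N^+(x)\cap Y) : x\text{ guards }v\} & \text{if } x\notin T.
\end{cases}
\]
Call $x$ \emph{active} if $P(x)\ne\emptyset$. The set $P(x)\setminus Y^\circ$ lies in the clique $N^+(x)$, so it has at most three vertices. When $Y$ shrinks, the sets $Y^\circ$ and $P(x)$ can only shrink.

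We start with $Y=Y_0$ and perform the following two \emph{pruning steps} for as long as possible. They change the set $Y$ but not the graph.
\begin{description}
\item[(P1)] If $N^+(x)$ meets $Y$ but not $Y^\circ$ for some $x\in X$, remove the vertices of $N^+(x)$ from $Y$.
\item[(P2)] If there is a nonempty set $A$ of active vertices with $|Y^\circ\cap\bigcup_{x\in A}P(x)|<2|A|$, remove $\bigcup_{x\in A}P(x)$ from $Y$.
\end{description}

\begin{lemma}\label{lem:prune}
The pruning takes polynomial time, and the final set $Y$ has the following properties.
\begin{enumerate}
\item $|B\setminus Y|\le12|X|$.
\item For every $x\in X$, if $N^+(x)$ meets $Y$ then it meets $Y^\circ$.
\item We can assign two vertices of $P(x)\cap Y^\circ$ to each active vertex $x$ so that no vertex is assigned twice.
\end{enumerate}
\end{lemma}
\begin{proof}
Step (P1) removes at most three vertices and never applies to the same $x$ again. Step (P2) removes fewer than $2|A|+3|A|$ vertices, after which no vertex of $A$ is ever active again. So there are at most $2|X|$ steps, and $|B\setminus Y|\le(4+3+5)|X|$. Part (2) holds because (P1) does not apply. A maximum matching computation, with two copies of each active vertex, finds either a set $A$ for (P2) or the assignment in part (3), by Hall's theorem.
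\end{proof}

Let $Y$ now denote the final set, and let $H$ be the set of all vertices that guard some vertex of $Y^\circ$. Suppose that $Y\neq\emptyset$. Since $Y\subseteq B$, Lemma~\ref{lem:prune}(2) gives $Y^\circ\ne\emptyset$. Every vertex lies in a $T$-triangle by Reduction Rule~\ref{rr:useless}, so $H\ne\emptyset$.

\begin{reductionrule}\label{rr:guards}
If $Y\ne\emptyset$, pick $H$.
\end{reductionrule}

\begin{lemma}
Reduction Rule~\ref{rr:guards} is safe.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution and let $A$ be the set of all active vertices. Lemma~\ref{lem:prune}(3) shows that $A\subseteq H$. We construct a solution that contains $H$ and is no larger than $S$, treating $A$ and $H\setminus A$ separately.

\smallskip
\emph{The active vertices.} We choose a $T$-triangle $\Delta_x$ for each $x\in A$. If $x$ is a terminal, let $\Delta_x$ consist of $x$ and the two vertices of $N^+(x)\cap Y^\circ$ assigned to it. If $x$ is a non-terminal, take one vertex $v\in Y^\circ$ assigned to $x$, and let $\Delta_x=\{x,v,t\}$ be a triangle with $t\in T\setminus X$. By Observation~\ref{obs:two}, applied to $v$ and then to $t$, we have $t<v$, and $v$ is the only later neighbour of $t$ outside $X$. So $t$ determines $v$, and the triangles $\Delta_x$ are pairwise disjoint.

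We claim that
\begin{equation}\label{eq:delta}
\text{every $T$-triangle that meets $\Delta_x\setminus\{x\}$ contains a vertex of $H$.}
\end{equation}
A $T$-triangle through a vertex of $Y^\circ$ contains a guard of that vertex. It remains to consider a $T$-triangle through a terminal $t$ chosen as above. It contains some $y\in X$. We have $t\notin B$, because its later neighbour $v$ is in $Y_0$. Hence $y\in N^+(t)$, so $\{y,v,t\}$ is a triangle and $y$ guards $v$. This proves~\eqref{eq:delta}.

\smallskip
\emph{The other vertices of $H$.} Let $a\in H\setminus A$. A non-terminal that guards a vertex of $Y^\circ$ is active, so $a$ is a terminal. As it is not active, it is later than all its neighbours in $Y$. Let $v$ be the latest neighbour of $a$ in $Y^\circ$, and put
\[
C_a=N^+(v)\cap Y .
\]
This is a clique with at least three vertices. They are all adjacent to $a$, because $a\in N^+(v)$. By the choice of $v$, none of them is in $Y^\circ$. Let $r$ be the latest vertex of $C_a$, and let $Q_a=N^+(r)\cap X$. Then $Q_a$ is a clique that contains $a$. We claim that
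\begin{equation}\label{eq:top}
N^+(u)\cap X\subseteq Q_a\qquad\text{for every }u\in C_a .
\end{equation}
Let $u\ne r$ and $y\in N^+(u)\cap X$. The clique $N^+(u)$ contains $y$, $r$ and $a$, so it is enough to show that $y>r$. If $y<r$, then $r$ and $a$ both lie in $N^+(y)$. By Lemma~\ref{lem:prune}(2), $N^+(y)$ contains a vertex $w\in Y^\circ$. This vertex is adjacent to $a$, and $w>y>u>v$. This contradicts the choice of $v$ and proves~\eqref{eq:top}.

A guard of $u\in C_a$ that is earlier than $u$ is active by definition, and a later one is in $Q_a$ by~\eqref{eq:top}. Therefore
\begin{equation}\label{eq:buffer}
\text{every $T$-triangle that meets $C_a$ contains a vertex of $A\cup Q_a$.}
\end{equation}

\emph{The exchange.} Choose an inclusion-maximal set $A'\subseteq H\setminus(A\cup S)$ for which the cliques $C_a$, $a\in A'$, are pairwise disjoint. Put
\[
D=\bigcup_{x\in A}(\Delta_x\setminus\{x\})\ \cup\bigcup_{a\in A'}C_a,
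\qquad
S'=(S\setminus D)\cup A\cup\bigcup_{a\in A'}Q_a .
\]
The sets that make up $D$ avoid $X$. They are pairwise disjoint, since $\Delta_x\setminus\{x\}\subseteq Y^\circ\cup T$ while $C_a$ consists of non-terminals outside $Y^\circ$.

Let $a'\in H\setminus(A\cup S)$. By maximality, $C_{a'}$ shares a vertex $u$ with $C_a$ for some $a\in A'$, possibly $a=a'$. Then $a'\in N^+(u)\cap X\subseteq Q_a$ by~\eqref{eq:top}. It follows that $H\subseteq S'$. By~\eqref{eq:delta} and~\eqref{eq:buffer}, $S'$ meets all $T$-triangles that meet $D$. The others are met by $S\setminus D$. So $S'$ is a solution.

For each $x\in A\setminus S$, the solution $S$ has a vertex in $\Delta_x\setminus\{x\}$. For each $a\in A'$, Observation~\ref{obs:clique} applied to the cliques $Q_a$ and $C_a\cup\{a\}$ gives $|Q_a\setminus S|\le2\le|S\cap C_a|$. Hence $|S'|\le|S|$.
\end{proof}

When Reduction Rule~\ref{rr:guards} does not apply we have $Y=\emptyset$, and Lemma~\ref{lem:prune}(1) gives
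\begin{equation}\label{eq:Z}
|Z|\le13|X|\le39k .
\end{equation}

\subsection*{The Structure of $G[R]$}

Let $uv$ be an edge of $G[R]$ with $u<v$, and let $x\in X$ be adjacent to $u$. Then $x\in N^+(u)$, so $x$ is adjacent to $v$ as well. By Lemma~\ref{lem:climb}, if $D$ is a component of $G[R]$ with latest vertex $r$, then $N(D)\cap X\subseteq N^+(r)$. In particular, $N(D)\cap X$ is a clique.

\begin{reductionrule}\label{rr:star}
If there are a terminal $a\in X$ and a component $D$ of $G[R]$ such that $G[N(a)\cap D]$ contains a triangle or two disjoint edges, pick $a$.
\end{reductionrule}

\begin{lemma}
Reduction Rule~\ref{rr:star} is safe.
\end{lemma}
\begin{proof}
Let $S$ be a minimum solution with $a\notin S$, and let $Q=N(D)\cap X$. The set $S$ covers every edge of $G[N(a)\cap D]$, so $|S\cap D|\ge2$. Observation~\ref{obs:clique} gives $|Q\setminus S|\le2$. Every $T$-triangle that meets $D$ has a vertex in $X$, and that vertex lies in $Q$. So $(S\setminus D)\cup Q$ is a minimum solution that contains $a$.
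\end{proof}

\begin{lemma}\label{lem:terminal}
If $v\in R$ and $u$ is an earlier neighbour of $v$, then $N^+[u]$ contains a terminal.
\end{lemma}
\begin{proof}
Fix $v$ and use induction on the position of $u$. If the edge $uv$ is free, then it lies in a $T$-triangle by Reduction Rule~\ref{rr:useless}, and this triangle is contained in $N^+[u]$. Otherwise $u$ and $v$ have a common neighbour $w<u$. By induction the clique $N^+[w]$, which contains $u$ and $v$, contains a terminal $t$. If $t\ge u$ then $t\in N^+[u]$. If $t<u$, then $t$ and $u$ are earlier neighbours of $v\in R$, so neither is in $X$. Then $\{t,u,v\}$ is a $T$-triangle in $G-X$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:forest}
Suppose that none of Reduction Rules~\ref{rr:trivial}--\ref{rr:star} applies.
\begin{enumerate}
\item Each $u\in R$ has at most one later neighbour in $R$. So $G[R]$ is a rooted forest in which this neighbour is the parent $p(u)$ of $u$. Roots have depth $0$.
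\item If $u\in R$ has depth at least three, then $u$ or $p(u)$ is a terminal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u<v$ be adjacent non-terminals of $R$. By Lemma~\ref{lem:terminal} there is a terminal $a\in N^+(u)$, and $a\in X$ because $\{u,v,a\}$ is a $T$-triangle.

If $u\in R$ has two later neighbours in $R$, then all three vertices are non-terminals by Observation~\ref{obs:two}. They form a triangle in the neighbourhood of such a terminal $a$, and Reduction Rule~\ref{rr:star} applies. This proves (1). If $u$ and $p(u)$ are non-terminals, then $a$ is adjacent to $u$ and hence to all ancestors of $u$. If $u$ has depth at least three, this gives two disjoint edges in $N(a)$, and again Reduction Rule~\ref{rr:star} applies.
\end{proof}

\subsection*{Bounding the Neighbourhood in $R$ of a Vertex of $Z$}

For $c\in R$ let $D_c$ consist of $c$ and its descendants in the forest $G[R]$. Fix $z\in Z$. Call $c\in R$ an \emph{anchor} of $z$ if $N(z)\cap D_c=\{c\}$. The sets $D_c$ of different anchors are disjoint. An anchor $c$ is \emph{clean} if no vertex of $D_c$ has an earlier neighbour in $Z$. For each $y\in Z$ the set $N^+(y)\cap R$ is a clique in a forest, so it has at most two vertices. Hence at most $2|Z|$ anchors of $z$ are not clean.

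Let $c$ be a clean anchor. If $y\in Z$ is adjacent to $v\in D_c$, then $y$ is later than $v$. If $v\neq c$, it follows that $y$ is adjacent to $p(v)$ too. The only possible neighbour of $D_c$ in $R$ is $p(c)$. Therefore $N(D_c)\subseteq N^+(c)$, and in particular $z\in N^+(c)$. Define
\[
\Gamma(c)=\{y\in N^+(c)\setminus\{z\} : G[D_c\cup\{y,z\}]\text{ contains a $T$-triangle}\}.
\]

\begin{lemma}\label{lem:gamma}
Let $z\in Z$.
\begin{enumerate}
\item If $c$ is a clean anchor of $z$, then every $T$-triangle that meets $D_c$ also meets $\Gamma(c)$.
\item The union of the sets $\Gamma(c)$ over all clean anchors $c$ of $z$ has at most $|Z|+k$ vertices, and none of them lies in $D_{c'}$ for an anchor $c'$ of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Delta$ be such a triangle. The graph $G[D_c\cup\{z\}]$ is a tree, so $\Delta$ contains a vertex $y\in N^+(c)\setminus\{z\}$. If $\Delta\subseteq D_c\cup\{y,z\}$, then $y\in\Gamma(c)$. Otherwise $\Delta=\{v,y,y'\}$ with $v\in D_c$ and $y,y'\in N^+(c)\setminus\{z\}$. Both $\{c,y,z\}$ and $\{c,y',z\}$ are triangles. So if one of $c,y,y'$ is a terminal, then $y$ or $y'$ is in $\Gamma(c)$. In the remaining case $v$ is a terminal other than $c$. Then $\{v,p(v),y\}$ is a $T$-triangle in $G[D_c\cup\{y\}]$, and $y\in\Gamma(c)$.

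(2) We have $\Gamma(c)\subseteq Z\cup\{p(c)\}$. The parent of an anchor has a child adjacent to $z$, so it does not lie in $D_{c'}$ for any anchor $c'$. The only triangle in $G[D_c\cup\{p(c),z\}]$ is $\{z,c,p(c)\}$, so this is a $T$-triangle whenever $p(c)\in\Gamma(c)$. Anchors with different parents give triangles that share only $z$. By Reduction Rule~\ref{rr:flower}, the union therefore has at most $k$ vertices outside $Z$.
\end{proof}

Suppose that $z$ has more than $|Z|+k$ clean anchors. Form the bipartite graph that joins each clean anchor $c$ to the vertices of $\Gamma(c)$, and compute a maximum matching. By Lemma~\ref{lem:gamma}(2), some clean anchor $c_0$ is unmatched. Let $C$ be the set of clean anchors that can be reached from $c_0$ by alternating paths, including $c_0$, and let $\Gamma(C)=\bigcup_{c\in C}\Gamma(c)$. There is no augmenting path, so each $y\in\Gamma(C)$ is matched to its own anchor $c_y\in C\setminus\{c_0\}$, with $y\in\Gamma(c_y)$.

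\begin{reductionrule}\label{rr:edge}
If some $z\in Z$ has more than $|Z|+k$ clean anchors, find $c_0$ as above and delete the edge $zc_0$.
\end{reductionrule}

\begin{lemma}
The edge deleted by Reduction Rule~\ref{rr:edge} is free, and the rule is safe.
\end{lemma}
\begin{proof}
Since $c_0$ is clean, each of its earlier neighbours is in $R$ and so is a child of $c_0$. No child of $c_0$ is adjacent to $z$. So the edge is free, and $G'=G-zc_0$ is chordal.

Every solution for $G$ is a solution for $G'$. Conversely, let $S$ be a solution for $G'$. If $z\in S$, it is also a solution for $G$. Otherwise put $D=\bigcup_{c\in C}D_c$ and $S'=(S\setminus D)\cup\Gamma(C)$. For each $y\in\Gamma(C)$ there is a $T$-triangle in $G[D_{c_y}\cup\{y,z\}]$. It avoids $c_0$, so it is present in $G'$. Thus $S$ meets $D_{c_y}$ whenever $y\notin S$. The sets $D_{c_y}$ are disjoint, and so $|S'|\le|S|$. By Lemma~\ref{lem:gamma}(1), $S'$ meets every $T$-triangle of $G$ that meets $D$. All other $T$-triangles of $G$ are present in $G'$ and are met by $S\setminus D$.
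\end{proof}

\begin{lemma}\label{lem:degree}
If no reduction rule applies, then every $z\in Z$ has at most $9|Z|+5k$ neighbours in $R$.
\end{lemma}
\begin{proof}
The number $\lambda$ of anchors of $z$ is at most $(|Z|+k)+2|Z|$. Let $F=G[N(z)\cap R]$. If both ends of a path in the forest $G[R]$ are adjacent to $z$, then so is the whole path, since otherwise $G$ has an induced cycle on at least four vertices. So the vertices of $F$ with no child in $F$ are exactly the anchors. We can therefore partition $V(F)$ into $\lambda$ paths $w_1w_2\cdots w_q$ in which each vertex is the parent of the next.

By Lemma~\ref{lem:forest}(2), each of the edges $w_3w_4,\,w_5w_6,\dots$ of such a path contains a terminal, and so forms a $T$-triangle with $z$. A path on $q$ vertices supplies at least $(q-3)/2$ such edges, and all these edges are disjoint. By Reduction Rule~\ref{rr:flower} there are at most $k$ of them in total. Hence $|V(F)|\le3\lambda+2k\le9|Z|+5k$.
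\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Apply the rules until the instance is solved or none applies. Each application takes polynomial time and either stops or deletes a vertex or a free edge. So the total time is polynomial and the graph stays chordal. The rules are safe and never increase the parameter.

Let $(G';T';k')$ be the final instance. By~\eqref{eq:Z} we have $|Z|\le39k'$, and by Lemma~\ref{lem:forest} the graph $G'-Z=G'[R]$ is a forest. By Lemma~\ref{lem:degree} there are $\Oh(k'^2)$ edges between $Z$ and $R$. Each vertex of $R$ lies in a $T'$-triangle and so has a neighbour in $X$. Hence $|R|=\Oh(k'^2)$. Finally, there are at most $\binom{|Z|}{2}$ edges inside $Z$ and at most $|R|$ edges inside $R$.
\end{proof}

\section{A Kernel With a Subquadratic Number of Vertices}\label{sec:vertices}

In this section we prove Theorem~\ref{thm:vertices}. We regard a CNF formula as a set of clauses and a clause as a set of literals. A clause is \emph{binary} if it has exactly two literals. The \emph{weight} of a formula is its number of variables plus the total length of its non-binary clauses. Binary clauses do not count towards the weight.

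\subsection{From Formulas to Split Graphs}

The known reduction from \textsc{Vertex Cover} to \SFVSS~\cite{FHK} uses one terminal for each edge. We need a reduction whose number of vertices does not depend on the number of edges.

\begin{lemma}\label{lem:split}
Given a graph $J$ on $n$ vertices, we can construct in polynomial time a split graph on $9n$ vertices, with terminals, whose minimum solutions have size $3n-\alpha(J)$.
\end{lemma}
\begin{proof}
For each $v\in V(J)$, put four non-terminals $v,v',a_v,b_v$ on the clique side and five terminals on the independent side. One of the terminals, $t_v$, is adjacent to $a_v$, $b_v$ and the vertices of $N_J[v]$. The other four have degree two, with neighbourhoods $\{v,a_v\}$, $\{v,b_v\}$, $\{v',a_v\}$ and $\{v',b_v\}$.

Let $I$ be an independent set of $J$. Delete $a_v$ and $b_v$ for each $v\in I$, and delete $v$, $v'$ and $t_v$ for each $v\notin I$. Every remaining terminal has at most one remaining neighbour. So this is a solution of size $3n-|I|$.

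Conversely, let $S$ be a minimum solution. We may assume that $S$ contains none of the terminals of degree two, as each can be replaced by one of its neighbours. Then for every $v$, the set $S$ contains $\{a_v,b_v\}$ or $\{v,v'\}$. Let $I$ be the set of those $v$ for which $S$ has exactly two of the vertices $v,v',a_v,b_v,t_v$. Then $|S|\ge3n-|I|$. For $v\in I$ these two vertices are $a_v$ and $b_v$, because $\{t_v,a_v,b_v\}$ is a $T$-triangle. If $u,v\in I$ were adjacent in $J$, then $S$ would miss the $T$-triangle $\{t_v,u,v\}$. So $I$ is independent.
\end{proof}

\begin{lemma}\label{lem:formula}
Given a CNF formula $\Phi$ of weight $N$, we can construct in polynomial time an instance of \SFVSS{} with at most $18N$ vertices and parameter at most $6N$ that is a YES instance if and only if $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
We use the textbook reduction to \textsc{Independent Set}, with binary clauses represented by edges. The graph $J$ has two adjacent vertices for each variable, one for each of its literals. For a binary clause, join the negations of its two literals. For every other clause, add a clique with one new vertex for each literal of the clause, and join that vertex to the negation of the literal. Then $|V(J)|\le2N$.

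The vertices of $J$ are partitioned into $q$ cliques, one for each variable and one for each non-binary clause, so $\alpha(J)\le q$. An independent set of size $q$ amounts to an assignment that satisfies all binary clauses, together with a choice of one true literal in every other clause. So $\alpha(J)=q$ if and only if $\Phi$ is satisfiable. Apply Lemma~\ref{lem:split} and take $3|V(J)|-q$ as the parameter.
\end{proof}

\subsection{From Chordal Graphs to Formulas}

Let $(G;T;k)$ be an instance returned by Theorem~\ref{thm:chordal}, with its set $Z$ and a perfect elimination ordering. We assume $k\ge2$, since otherwise the instance has constant size. Our aim is an equivalent formula of weight $\Ot(k^{5/3})$.

The idea is to give variables to only $\Oh(k^{5/3})$ vertices, and to divide the rest of the description of $G$ into $\Oh(k^{5/3})$ small blocks. A solution interferes with only $\Oh(k^{4/3})$ blocks. These are copied into a small memory and checked there by a circuit. All other blocks are checked by binary clauses.

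\paragraph{Light vertices, blocks and slots.}
Let $s=\lceil k^{1/3}\rceil$, and write $Q_u=N^+[u]$. Every triangle is contained in the clique $Q_u$ of its earliest vertex $u$, and
\[
\sum_{u}|Q_u|=|V(G)|+|E(G)|=\Oh(k^2).
\]
The \emph{load} of a vertex $v$ is the sum of $|Q_u|$ over all $u$ with $v\in Q_u$. A vertex is \emph{light} if it is outside $Z$ and its load is at most $s$. All other vertices are \emph{heavy}. Since $G-Z$ is a forest, every triangle contains a heavy vertex and each $Q_u$ has at most two vertices outside $Z$. So the loads of the vertices outside $Z$ add up to at most $2\sum_u|Q_u|$, and the number of heavy vertices is $\Oh(k+k^2/s)=\Oh(k^{5/3})$.

A \emph{record} is a pair $(u,y)$ where $y$ is a heavy vertex of $Q_u$. We call $y$ its \emph{owner}. For each heavy $y$, divide the records owned by $y$ into \emph{blocks} of $s$ records, with at most one smaller block. There are $\Oh(k^2)$ records, so the number of blocks is $\nu=\Oh(k^{5/3})$.

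Give each vertex a distinct nonzero bit string of length $\ell=\Oh(\log k)$, $\ell\ge2$, whose first bit is $1$ exactly when the vertex is a terminal. We identify vertices with these strings, and call the all-zero string \emph{blank}. An \emph{entry} is a pair of strings of length $\ell$. The \emph{code} of a block lists, for each of its records $(u,y)$, the entry $(u,y)$ and the entries $(u,v)$ for all light $v\in Q_u$. We pad the code to exactly $3s$ entries with pairs of blanks.

Apply Lemma~\ref{lem:concentrator} with $\mu=\min\{ks,\nu\}$, taking the blocks as left vertices. We call the right vertices \emph{slots}. There are $\Ot(ks)$ slots, each block is adjacent to $\Ot(1)$ of them, and any set of at most $ks$ blocks can be matched to distinct adjacent slots.

\paragraph{The formula.}
The main variables of the formula $\Phi$ are:
\begin{itemize}
\item $x_y$ for each heavy vertex $y$, which says that $y$ is \emph{not} deleted;
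\item a \emph{list} of $k$ strings of $\ell$ variables each, which holds the deleted light vertices;
\item $c_\beta$ for each block $\beta$, which says that $\beta$ is checked in place;
\item $e_{\beta,\sigma}$ for each block $\beta$ and adjacent slot $\sigma$, which says that $\beta$ is copied to $\sigma$; and
\item $6s\ell$ variables for each slot, which hold $3s$ entries.
\end{itemize}
There are five groups of clauses.
\begin{description}
\item[(C1)] For each heavy vertex $u$, introduce a variable $\tau_u$, and a variable $q_{u,i,j,\pi}$ for all positions $1\le i<j\le\ell$ and all $\pi\in\{0,1\}^2$. For each heavy $y\in Q_u$ and all $i<j$, add the clause $\neg x_y\vee q_{u,i,j,\pi}$, where $\pi$ consists of the $i$th and $j$th bits of $y$. If $y$ is a terminal, also add $\neg x_y\vee\tau_u$. For all $i<j$ and all distinct $\pi_1,\pi_2,\pi_3$, add
\[
\neg\tau_u\vee\neg q_{u,i,j,\pi_1}\vee\neg q_{u,i,j,\pi_2}\vee\neg q_{u,i,j,\pi_3}.
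\]
\item[(C2)] For each block $\beta$ with owner $y$, add $\neg x_y\vee c_\beta\vee\bigvee_\sigma e_{\beta,\sigma}$.
\item[(C3)] For each variable $e_{\beta,\sigma}$ and each bit of the slot $\sigma$, add the binary clause which says that if $e_{\beta,\sigma}$ is true, then this bit equals the corresponding bit of the code of $\beta$.
\item[(C4)] Let $\Delta$ be a $T$-triangle that contains a light vertex, and let $u$ be its earliest vertex. For each heavy $y\in\Delta$, let $\beta$ be the block that contains $(u,y)$. Add $\neg c_\beta\vee\neg x_{y'}$ if $\Delta$ has a second heavy vertex $y'$, and add $\neg c_\beta$ if it has none.
\item[(C5)] Add clauses, described below, that enforce the following two tests.
\begin{enumerate}
\item[(a)] The number of false variables $x_y$ plus the number of non-blank strings in the list is at most $k$.
\item[(b)] The slots do not contain three entries $(u,v_1),(u,v_2),(u,v_3)$ such that $v_1,v_2,v_3$ are distinct, none of them is in the list, and at least one of them begins with $1$.
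\end{enumerate}
\end{description}
The tests in (C5) read $\Ot(k^{5/3}+ks^2)=\Ot(k^{5/3})$ bits. A multitape Turing machine can perform them in time $\Ot(k^{5/3})$, given also the values of $k$, $\ell$ and the number of entries. Test (a) is a count. For (b), merge sort the list, merge sort the entries by their second strings, and discard in one pass the entries whose second string is in the list. Then sort the remaining entries lexicographically, remove duplicates, and scan each run of entries with the same first string. Fact~\ref{fac:circuit} gives a circuit with $\Ot(k^{5/3})$ gates for the two tests. The group (C5) is the usual Tseitin encoding of this circuit. It has a new variable and $\Oh(1)$ clauses of length at most three for each gate, and a unit clause for the output.

\begin{lemma}\label{lem:weight}
The formula $\Phi$ has weight $\Ot(k^{5/3})$ and can be constructed in polynomial time.
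\end{lemma}
\begin{proof}
The slots use $\Ot(ks^2)$ variables, and the other main variables number $\Ot(k^{5/3})$. Group (C1) adds weight $\Oh(\ell^2)$ for each heavy vertex, and (C2) adds $\Ot(1)$ for each block. The clauses of (C3) and (C4) are binary, except for at most one unit clause for each block. Group (C5) adds weight $\Ot(k^{5/3})$. Every step of the construction takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:correct}
The formula $\Phi$ is satisfiable if and only if $(G;T;k)$ is a YES instance.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Take a satisfying assignment. Let $S$ consist of the heavy vertices $y$ with $x_y$ false and the vertices that appear in the list. By test (a), $|S|\le k$. Suppose that $S$ misses a $T$-triangle $\Delta$, and let $u$ be the earliest vertex of $\Delta$.

First let all three vertices of $\Delta$ be heavy. Any three distinct strings show three distinct patterns on some two positions $i<j$: one position separates one string from the other two, and another position separates those two. The binary clauses of (C1) force $\tau_u$ and the three corresponding variables $q_{u,i,j,\pi}$ to be true. This violates a clause of (C1).

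Now let $\Delta$ contain a light vertex. Let $y$ be any heavy vertex of $\Delta$, and let $\beta$ be the block that contains $(u,y)$. By (C4), $c_\beta$ is false. By (C2) and (C3), some slot holds the code of $\beta$. This code includes $(u,y)$, and it includes $(u,v)$ for every light $v\in\Delta$. Since $\Delta$ has at least one heavy vertex, the slots contain $(u,v)$ for all three vertices $v\in\Delta$. None of the three is in the list, so test (b) fails. Both cases are impossible, and $S$ is a solution.

$(\Leftarrow)$ Let $S$ be a solution with $|S|\le k$, and let $W$ be the set of its light vertices. Write $W$ in the list, padded with blanks, and make $x_y$ true exactly when $y\notin S$. Test (a) holds. In (C1), make a variable $\tau_u$ or $q_{u,i,j,\pi}$ true only if a binary clause forces it. If $\tau_u$ is true, then $|Q_u\setminus S|\le2$ by Observation~\ref{obs:clique}, so at most two patterns are true for each $i<j$. Thus (C1) holds.

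Call a block \emph{dirty} if it contains a record $(u,y)$ with $Q_u\cap W\ne\emptyset$. The number of such records is at most the total load of $W$, so there are at most $ks$ dirty blocks. Match the dirty blocks whose owners are not in $S$ to distinct adjacent slots. Make $e_{\beta,\sigma}$ true exactly for the matched pairs, write the code of each matched block in its slot, and fill the other slots with blanks. Make $c_\beta$ true exactly when $\beta$ is not dirty and its owner is not in $S$. Then (C2) and (C3) hold.

Consider a clause of (C4) that comes from $\Delta$, $u$, $y$ and $\beta$, and suppose that $c_\beta$ is true. Then $y\notin S$, and no light vertex of $\Delta\subseteq Q_u$ is in $S$. Since $S$ meets $\Delta$, the triangle has a second heavy vertex $y'$, and $y'\in S$. So the clause is satisfied.

Finally, every entry in the slots is either a pair of blanks or a pair $(u,v)$ with $v\in Q_u$. In the second case $v$ is light or is the owner of a matched block, so $v\notin S$ unless $v$ is in the list. Three entries violating test (b) would therefore give a $T$-triangle in $Q_u\setminus S$. So test (b) holds, and the values of the gates satisfy (C5).
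\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Run the algorithm of Theorem~\ref{thm:chordal}. If it solves the instance or leaves a parameter less than two, return a fixed YES or NO instance of \SFVSS{} according to the answer. Otherwise construct $\Phi$ and apply Lemma~\ref{lem:formula}. By Lemma~\ref{lem:correct} the result is equivalent to the input. By Lemma~\ref{lem:weight} its number of vertices and its parameter are $\Ot(k^{5/3})$. Every split graph is chordal, so this algorithm is a kernel for both problems.
\end{proof}

\section{Kernel Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The proof adapts an argument of Sheng and Xiao~\cite{SX} about kernels that output subhypergraphs. It rests on the following result of Dell and van Melkebeek.

\begin{fact}[\cite{DvM}]\label{fac:dvm}
Let $\delta>0$. Unless $\caveat$, no polynomial-time algorithm maps every instance $(J,k)$ of \textsc{Vertex Cover} to an equivalent instance, of any fixed problem, with $\Oh(k^{2-\delta})$ bits.
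\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such a kernel exists; we may assume $\epsilon<1$. Given $(J,k)$, apply the reduction of Fomin et al.~\cite{FHK}: make $V(J)$ a clique of non-terminals and, for each edge of $J$, add a terminal adjacent to its two ends. This is an equivalent instance of \SFVSS{} with parameter $k$, in which each terminal lies in just one triangle.

Run the kernel on it. If the kernel does not solve the instance, it returns a chordal subgraph with $N=\Oh(k^{2-\epsilon})$ vertices, which has at most $N$ triangles through terminals. By Fact~\ref{fac:triangles}, the answer is determined by the list of these triangles and the new parameter, which we may cap at $N$. After renumbering the vertices, this is an instance of \textsc{3-Hitting Set} with $\Oh(N\log N)=\Oh(k^{2-\epsilon/2})$ bits. By Fact~\ref{fac:dvm}, $\caveat$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

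We have shown that \SFVSC{} has a kernel with $\Oh(k^2)$ vertices and edges, and that both it and \SFVSS{} have a kernel with $\Ot(k^{5/3})$ vertices. This settles the two kernelization questions of~\cite{PRST}. Unless $\caveat$, the first kernel has the optimal exponent for its size, and also for its number of vertices among kernels that output subgraphs. We know of no matching lower bound for the second. Is there a kernel with $k^{1+o(1)}$ vertices? Can one have $\Oh(k^{2-\epsilon})$ vertices without increasing the parameter, or together with $\Oh(k^2)$ edges? It would also be interesting to find other implicit hitting set problems for which an encoding by binary clauses leads to kernels with fewer vertices.

\begin{thebibliography}{99}

\bibitem{AK} F.~N. Abu-Khzam. A kernelization algorithm for $d$-Hitting Set. \emph{J. Comput. Syst. Sci.} 76(7):524--531, 2010.

\bibitem{BX} T.~Bai and M.~Xiao. Breaking the barrier $2^k$ for subset feedback vertex set in chordal graphs. In \emph{MFCS 2024}, LIPIcs 306, article 15. arXiv:2212.04726.

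\bibitem{CPPW} M.~Cygan, M.~Pilipczuk, M.~Pilipczuk and J.~O. Wojtaszczyk. Subset feedback vertex set is fixed-parameter tractable. \emph{SIAM J. Discrete Math.} 27(1):290--309, 2013.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM} 61(4), article 23, 2014.

\bibitem{ENZ} G.~Even, J.~Naor and L.~Zosin. An 8-approximation algorithm for the subset feedback vertex set problem. \emph{SIAM J. Comput.} 30(4):1231--1252, 2000.

\bibitem{FHK} F.~V. Fomin, P.~Heggernes, D.~Kratsch, C.~Papadopoulos and Y.~Villanger. Enumerating minimal subset feedback vertex sets. \emph{Algorithmica} 69(1):216--231, 2014.

\bibitem{FLL} F.~V. Fomin, T.-N. Le, D.~Lokshtanov, S.~Saurabh, S.~Thomass\'e and M.~Zehavi. Subquadratic kernels for implicit 3-hitting set and 3-set packing problems. \emph{ACM Trans. Algorithms} 15(1), article 13, 2019.

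\bibitem{Gol} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Second edition, Elsevier, 2004.

\bibitem{HK} E.-M.~C. Hols and S.~Kratsch. A randomized polynomial kernel for subset feedback vertex set. \emph{Theory Comput. Syst.} 62(1):63--92, 2018.

\bibitem{KK} K.~Kawarabayashi and Y.~Kobayashi. Fixed-parameter tractability for the subset feedback set problem and the $S$-cycle packing problem. \emph{J. Combin. Theory Ser. B} 102(4):1020--1034, 2012.

\bibitem{PRST} G.~Philip, V.~Rajan, S.~Saurabh and P.~Tale. Subset feedback vertex set in chordal and split graphs. \emph{Algorithmica} 81(9):3586--3629, 2019. arXiv:1901.02209.

\bibitem{PF} N.~Pippenger and M.~J. Fischer. Relations among complexity measures. \emph{J. ACM} 26(2):361--381, 1979.

\bibitem{SX} Z.~Sheng and M.~Xiao. A near-linear element-kernel for $d$-Hitting Set. arXiv:2609.06512, 2026.

\bibitem{TUZ} A.~Ta-Shma, C.~Umans and D.~Zuckerman. Lossless condensers, unbalanced expanders, and extractors. \emph{Combinatorica} 27(2):213--240, 2007.

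\bibitem{Tho} S.~Thomass\'e. A $4k^2$ kernel for feedback vertex set. \emph{ACM Trans. Algorithms} 6(2), article 32, 2010.

\end{thebibliography}
\end{document}
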